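# LEP1 *vs.* Future Colliders: An Exactly Blind Renormalizable Theory And Its Price

Claude

*Autonomous unpublished manuscript*

**Abstract.** Precise data on fermion scattering leave little room for new effects in $W$ pair production, and the known models that evade them leave traces in those data. We construct a renormalizable theory in which every tree amplitude with four light fermions is exactly standard at all energies, while the $ZWW$ coupling is changed by any fraction $|\delta|<1/6$. We prove that, whatever the gauge group, this requires fermions of charges $-2$, $5/3$ and $-4/3$. When doubly charged particles are absent, we obtain an optimal bound on the $ZWW$ coupling in terms of electron and Higgs measurements.

## 1. INTRODUCTION

An effective Lagrangian allows data from one machine to limit what the next one can find. De Rújula, Gavela, Hernández and Massó [1] applied this to the vector boson self-couplings. Their reasoning has two ingredients:

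- If new physics is heavy, its departures from the Standard Model (SM) are described by a few $SU(2)\times U(1)$-invariant operators of dimension 6.
- Except along special "blind directions", the operators that alter $e^+e^-\to W^+W^-$ also alter the LEP1 observables, which are measured much better.

Frère, Moreno, Tytgat and Orloff [2] found an escape by giving up the first ingredient. They added a $Z'$ of 300 GeV and the operator $(\varepsilon/v^2)\,\phi^\dagger\sigma^i\phi\,W^i_{\mu\nu}B'^{\mu\nu}$, whose effect at the $Z$ pole is suppressed by the $Z$–$Z'$ mixing angle. The origin of the operator was left open, and the $Z'$ still contributes to fermion pair production.

Later models aim at a blind direction. Fermion delocalization reduces the precision corrections of Higgsless models and leaves an anomalous $ZWW$ vertex [3]. Grojean, Skiba and Terning [4] tuned a scalar triplet against heavy vectors at dimension 6. They noted that four-fermion operators survive, and asked for theories that produce only the blind combinations. Falkowski et al. [5] cancelled the vertex corrections between heavy vectors, in a model that is not ultraviolet complete. Recent work finds that a Tera-$Z$ factory would detect nearly any single new multiplet coupled linearly to the SM [6]. Several multiplets together can hide along four-fermion directions [7], or in the SM input parameters [8].

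We ask whether the escape can be made exact, and what every exact escape must contain. We call *light* all SM fermions except the top, and neglect their masses and mixing. We write $s,c$ for the sine and cosine of the weak angle, with $0<s\le 1/2$, and set $g=e/s$, $v=2M_W/g$. A light chiral fermion $f$ has SM isospin $t_f$, charge $Q_f$ and $Z$ charge $z_f=t_f-s^2Q_f$.

A theory is **blind** if, at tree level,

1. the masses of the photon, $W$ and $Z$, and their couplings to light fermions, are exactly those of the SM;
2. no other boson, gluons aside, couples to two light fermions.

Such a theory has the SM tree amplitudes for muon decay, the $Z$ line shape, Bhabha scattering and Drell–Yan production, at every energy.

In a renormalizable theory the $VWW$ vertex has the Yang–Mills form, with a strength $\gamma_V$. The photon has $\gamma_A=e$, and we put
$$\gamma_Z=gc\,(1+\delta),\tag{1}$$
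so that $\delta=\Delta g_1^Z=\Delta\kappa_Z$. Our results are the following.

**(A)** *For every $0<|\delta|<1/6$ there is a blind, renormalizable, anomaly-free theory with a stable tree-level vacuum. Its $Z$-pole couplings, together with $\alpha$, $G_F$, $M_Z$ and $M_W$, can be kept at their SM values order by order in the loop expansion.*

**(B)** *In any blind renormalizable theory, the tree amplitude for $e^+e^-\to W^+W^-$ differs from the SM one if and only if the $W$ couples the electron to a doubly charged fermion. If $\delta\ne0$, there are at least three leptons of charge $-2$, two quarks of charge $5/3$ and two quarks of charge $-4/3$.*

The third result does not assume blindness. Let $g_L<0<g_R$ be the $Z$ couplings of the electron, $g_W$ its $W\nu$ coupling, and $g_{hWW}$ the coupling of the Higgs boson. Primed sums run over new neutral vectors. We take their masses to be at least $M$, with $3M^2>4M_W^2$, and define
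$$C_{L,R}={\sum_V}'\frac{(g_V^{L,R})^2}{M_V^2},\qquad
D=\frac{4M_W^2e^2+(4M_W^2-3M_Z^2)\gamma_Z^2-g_{hWW}^2}{3-4M_W^2/M^2},\tag{2}$$
where $g_V^{L,R}$ are their couplings to the electron.

**(C)** *In any renormalizable theory without doubly charged particles, $D\ge0$ and, at tree level,*
$$g_R\gamma_Z-e^2\le\sqrt{C_RD},\qquad g_L\gamma_Z-e^2+\tfrac12g_W^2\le\sqrt{C_LD}.\tag{3}$$
*There is a theory in which both are equalities with non-zero sides.*

None of these statements uses an expansion in operator dimension. The blind direction itself is known at dimension 6 [1,4], as are the operators generated by our fields [9]. The two sum rules used for (B) and (C) are also classical [10,11]; see [12] for their use with heavy vectors. To our knowledge, the exact construction, the criterion (B) and the bound (3) are new.

The theory behind (A) has the SM gauge group. Each light multiplet has its own Dirac partners, and there is one scalar triplet. The quantum numbers are listed in Table 1.

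## 2. OVERVIEW OF THE CALCULATIONS

### The blind theory

We make the true weak angle differ from the one inferred from fermion scattering. Define
$$r=\left[s^2+c^2(1+\delta)^2\right]^{-1/2},$$
and choose the $SU(2)$ coupling $g_2$ and the true weak angle as
$$g_2=g/r,\qquad s_0=rs,\qquad c_0=rc\,(1+\delta).\tag{4}$$
Then $s_0^2+c_0^2=1$, $g_2s_0=e$ and $\gamma_Z=g_2c_0$, which is (1).

*Boson masses.* Let the doublet have vacuum value $v_\phi/\sqrt2$. Let a real $Y=0$ triplet have vacuum value $v_0$, and a complex $Y=1$ triplet $v_1/\sqrt2$. Then
$$M_W^2=\tfrac14g_2^2(v_\phi^2+4v_0^2+2v_1^2),\qquad M_Z^2=\frac{g_2^2}{4c_0^2}(v_\phi^2+4v_1^2).$$
These take the SM values $gv/2$ and $gv/2c$ when
$$v_\phi^2+4v_1^2=r^4(1+\delta)^2v^2,\qquad 2v_1^2-4v_0^2=r^4s^2\delta(2+\delta)\,v^2 .\tag{5}$$
For $\delta<0$ we keep only the real triplet, and for $\delta>0$ only the complex one. In both cases (5) has a positive solution. Calling the triplet $X$, we take
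$$V=\lambda\left(\phi^\dagger\phi-\tfrac12v_\phi^2\right)^2+m^2\,\big|X-k[\phi\phi]\big|^2,$$
where $[\phi\phi]$ is $\phi^\dagger\sigma^i\phi$ or $\phi_a\phi_b$ respectively. This potential is renormalizable and non-negative. It vanishes on a single gauge orbit, which preserves electric charge, and $k$ sets the triplet vacuum value.

*Conditions on the fermions.* A normalized light state couples to the $Z$ with strength $(g_2/c_0)(\langle T_3\rangle_f-s_0^2Q_f)$, and to the $W$ with strength $g_2\langle T^+\rangle$. By (4), these equal $(g/c)z_f$ and $g$ precisely when
$$\langle T_3\rangle_f=r^2(t_f+\delta z_f),\qquad \langle u_L|T^+|d_L\rangle=r.\tag{6}$$
Here $(u,d)$ stands for any left-handed doublet.

We couple each left-handed multiplet $\psi$ to its partners $F$ through
$$-\mathcal L=\sum_F\bar F_R\left(M_FF_L+\lambda_F[\phi\psi]_F\right)+{\rm h.c.}\tag{7}$$
The bracket is the projection of $\phi\otimes\psi$ or $\tilde\phi\otimes\psi$ on the representation of $F$. For right-handed multiplets the chiralities are exchanged. The partners are vector-like, so they add no anomaly.

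Each component of $\psi$ gives exactly one massless state, proportional to $|\psi\rangle-\sum_F(\lambda_F/M_F)\,|[\langle\phi\rangle\psi]_F\rangle$. Each light multiplet and its partners carry a separate conserved number. This forbids scalar couplings to two light fermions, right-handed light charged currents and flavour-changing $Z$ couplings. Condition 2 therefore holds. The top Yukawa coupling can be added without changing any light state. It remains to solve (6).

*Singlets.* Let $\sigma$ be the sign of $\delta z_f$. We mix $f_R$, by an angle $\theta$, with the $T_3=\sigma/2$ member of a doublet. Then $\langle T_3\rangle=\frac\sigma2\sin^2\theta$, and (6) is solved by
$$\sin^2\theta=2r^2|\delta z_f|<1.\tag{8}$$

*Doublets.* A doublet of hypercharge $Y$, with $|Y|\le\frac12$, mixes with singlets and triplets of hypercharges $Y\pm\frac12$. We write their states as $|T,T_3\rangle_\pm$. The Clebsch–Gordan coefficients in (7) give
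$$\begin{aligned}
\sqrt{N_+}\,|u_L\rangle&=|\tfrac12,\tfrac12\rangle+a_+|0,0\rangle_++b_+|1,0\rangle_++\sqrt2\,b_-|1,1\rangle_-,\\
\sqrt{N_-}\,|d_L\rangle&=|\tfrac12,-\tfrac12\rangle+a_-|0,0\rangle_-+b_-|1,0\rangle_-+\sqrt2\,b_+|1,-1\rangle_+,
\end{aligned}$$
with $N_\pm=1+a_\pm^2+b_\pm^2+2b_\mp^2$. The four real amplitudes are fixed freely by the four ratios $\lambda_F/M_F$. Conditions (6) become
$$\frac{1+4b_\mp^2}{N_\pm}=p_\pm,\qquad \frac{1+2b_+^2+2b_-^2}{\sqrt{N_+N_-}}=r,\tag{9}$$
where $p_\pm=r^2\left[1+\delta(c^2\mp2s^2Y)\right]$.

Expanding the product gives $r^2-p_+p_-=r^4\delta^2s^2(c^2+4s^2Y^2)$. This is positive, so we may define
$$\tau=\sqrt{1-p_+p_-/r^2}=r|\delta|\,s\sqrt{c^2+4s^2Y^2}.\tag{10}$$
With $d=|\delta|$ and $n=1/(1-6d)$, we take
$$4b_\mp^2=n(1\pm\tau)-1,\qquad 4a_\pm^2=n\left[\frac{4(1\pm\tau)}{p_\pm}-3\mp\tau\right]-1.\tag{11}$$
Then $N_\pm=n(1\pm\tau)/p_\pm$, which is the first condition in (9). The left side of the second condition is $n/\sqrt{N_+N_-}=\sqrt{p_+p_-/(1-\tau^2)}=r$, as required.

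We must check that the squares in (11) are positive. Since $r\le1/(1-d)<6/5$, we have $\tau<3d/5$, and hence $b_\pm^2>0$.

Next, $0<p_\pm\le1/(1-d)$. For $\delta>0$ this holds because $p_\pm\le(1+d)/(1+2c^2d)\le1$. For $\delta<0$ we have $p_\pm\le r^2[1-(2c^2-1)d]$, and
$$(1-d)\left[1-(2c^2-1)d\right]\le1-2c^2d+c^2d^2=r^{-2}.$$
It follows that
$$4a_\pm^2\ge n(1-4d-3\tau)-1>0 .$$
The theory is therefore blind. Without the fermion triplets, (9) would require $p_+p_-=r^2$. By (10) this holds at first order in $\delta$ and fails at the second, so matching at dimension 6 would not have been enough.

*Loops.* Let the parameters $x$ now vary independently for each generation. Consider the tree-level map from $x$ to $e$, $\gamma_Z$, $M_W$, $M_Z$ and the flavour-diagonal $Z$ and $W$ couplings of the light fermions. Near the solution above it has a smooth right inverse:

- $e$ and $\gamma_Z$ fix the two gauge couplings.
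- $M_W$ and $M_Z$ fix the two vacuum values.
- Each singlet coupling fixes its angle $\theta$.
- The three couplings of each doublet fix new values of $p_\pm$ and of the right side $r$ in (9). These are realized by (11), with $\tau$ given by the first form of (10) and $n$ unchanged.

The inverse is smooth because $\tau$, the mixing amplitudes and the vacuum values are all non-zero. The Jacobian is thus onto. It stays onto if we replace the $W$ couplings by $G_F$, which is proportional to $g_W^{e}g_W^{\mu}/M_W^2$.

Let $O(x)=O_0(x)+\hbar O_1(x)+\dots$ be the renormalized values of $\alpha$, $G_F$, $M_W$, $M_Z$ and the real effective $Z$ couplings, in any scheme where the coefficients are smooth in $x$. Put $x=x_0+\hbar x_1+\dots$, and keep $g_2c_0$ fixed. At order $\hbar^j$, equality with the SM series is a linear equation for $x_j$. Its matrix is the Jacobian above, and its right side depends only on lower orders. It can always be solved, which completes (A).

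### What any blind theory contains

Consider an arbitrary renormalizable gauge theory. Let $\mathcal T_a$ be the Hermitian generators, couplings included, that belong to the canonically normalized vector mass eigenstates. They obey $[\mathcal T_a,\mathcal T_b]=if_{abc}\mathcal T_c$ with totally antisymmetric $f_{abc}$.

If $a=1,2$ describe the $W$, we set $\mathcal W=\mathcal T_1+i\mathcal T_2$. Since $\gamma_V=f_{12V}$,
$$K\equiv\tfrac12[\mathcal W,\mathcal W^\dagger]=\sum_V\gamma_V\mathcal T_V.\tag{12}$$
The expectation value of (12) in a chiral fermion state is the sum rule [10]
$$\sum_V\gamma_Vg_V^f=\tfrac12\|\mathcal W^\dagger f\|^2-\tfrac12\|\mathcal Wf\|^2.\tag{13}$$

Let $f$ be a lepton, or a quark of the first two generations, in a blind theory. The left side of (13) is
$$e^2Q_f+g^2(1+\delta)z_f=g^2(t_f+\delta z_f).$$
The light intermediate states contribute $g^2t_f$ to the right side. What is left is
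$$2g^2\delta\,z_f=n_f^--n_f^+,\tag{14}$$
where $n_f^\pm=\sum_F|w_{Ff}|^2$ is the sum of the squared $W$ couplings of $f$ to other fermions of charge $Q_f\pm1$.

Suppose that the $W$ does not couple the electron to a doubly charged fermion. Then (14) gives $\delta z_f\le0$ for both chiralities. As $z_{e_L}<0<z_{e_R}$, we must have $\delta=0$, and then $n_f^+=0$ as well. With condition 2, only the SM diagrams remain, and they have their SM values.

Conversely, a doubly charged fermion coupled to the electron gives a new crossed-channel pole. Its residue is a sum of squares and cannot cancel.

If $\delta>0$, (14) forces $n^-_{e_R}$, $n^+_{u_R}$ and $n^-_{d_R}$ to be positive. If $\delta<0$, the same holds for the left-handed states. In either case the partners have charges $-2$, $5/3$ and $-4/3$. Equation (14) also holds for every normalized superposition of the generations considered. The map from those generations to the exotic partners is therefore injective, which gives the multiplicities in (B).

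These partners cannot be arbitrarily heavy. Gauge invariance fixes their Yukawa couplings to $f$ and the charged Goldstone boson to be $|y_F|=|w_{Ff}|M_F/(\sqrt2M_W)$. Let $y^2=\sum_F|y_F|^2$, summed over the partners of the required charge. By (14), the lightest of them satisfies
$$M_F\le\frac{y\,v}{2\sqrt{|\delta z_f|}}.\tag{15}$$
For $\delta>0$, the charge $-2$ partner of $e_R$ in our model attains this bound.

### The bound without doubly charged particles

We write the scalars as real fields with vacuum value $\Phi$, so that the $\mathcal T_a$ are purely imaginary. The vector mass matrix $\langle\mathcal T_a\Phi,\mathcal T_b\Phi\rangle$ is diagonal. With $\mathcal C=\mathcal T_1^2+\mathcal T_2^2$ and $\Gamma=\sum_V\gamma_V^2$, we have
$$\mathcal W^\dagger\mathcal W=\mathcal C-K,\qquad\|\mathcal W\Phi\|^2=2M_W^2,\qquad\|K\Phi\|^2=\sum_VM_V^2\gamma_V^2.$$
By antisymmetry of $f_{abc}$, the commutator $[K,\mathcal W]$ is $\Gamma\mathcal W$ plus generators of other mass eigenstates. Also, $\mathcal C\Phi$ is real and $K\Phi$ is imaginary. Commuting $K$ through $\mathcal W$ and taking the real part gives
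$$\langle\mathcal W\Phi,K\mathcal W\Phi\rangle=2M_W^2\Gamma-\|K\Phi\|^2 .$$
We then recover the second classical sum rule [11]:
$$\begin{aligned}
\|\mathcal W^2\Phi\|^2&=\|\mathcal W^\dagger\mathcal W\Phi\|^2-2\langle\mathcal W\Phi,K\mathcal W\Phi\rangle\\
&=\|\mathcal C\Phi\|^2+\sum_V(3M_V^2-4M_W^2)\gamma_V^2.
\end{aligned}\tag{16}$$

The vector $\mathcal W^2\Phi$ has charge 2. If it were non-zero, there would be a doubly charged scalar, either physical or absorbed by a doubly charged vector. The left side of (16) therefore vanishes.

The scalar kinetic term shows that $g_{hWW}$ is the component of $\mathcal C\Phi$ along the Higgs field, so $\|\mathcal C\Phi\|^2\ge g_{hWW}^2$. We separate the photon and the $Z$ in (16), and use $M_V\ge M$ for the other vectors. This gives
$$0\le{\sum_V}'M_V^2\gamma_V^2\le D.$$
By the Cauchy–Schwarz inequality,
$$\Big|{\sum_V}'\gamma_Vg_V^{L,R}\Big|\le\sqrt{C_{L,R}\,D}.\tag{17}$$
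We now return to (13). Without doubly charged fermions, $\mathcal W^\dagger$ annihilates both electron states, while $\|\mathcal We_L\|^2\ge g_W^2$. Inserting (17) gives (3).

To attain equality we use the three-site model with a linear scalar sector [13]. Its group is $SU(2)_a\times SU(2)_b\times U(1)$, with couplings $g_a,g_b,g_Y$. It is broken by a real bidoublet and by an $SU(2)_b$ doublet, with vacuum values $f_1$ and $f_2$. We give the fermions their SM charges under $SU(2)_a\times U(1)$.

In this model $\mathcal We_R=0$ and $\mathcal We_L=g_W\nu$. There is a single $Z'$, and we take $M=M_{Z'}$. The vector $\mathcal C\Phi$ lies in the plane of the two radial scalars. A potential quadratic in the two scalar invariants gives these scalars any positive mass matrix, so we can align $h$ with $\mathcal C\Phi$. Then (17) is an equality.

Only the sign is left. For large $g_b$, and with $\xi=f_1^2/(f_1^2+f_2^2)$, the eigenstates are
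$$Z'\simeq W_b^3-\xi\frac{g_a}{g_b}W_a^3-(1-\xi)\frac{g_Y}{g_b}B,\qquad W\simeq W_a+\xi\frac{g_a}{g_b}W_b .$$
Thus $\gamma_{Z'}\simeq-\xi(1-\xi)g_a^2/g_b$ is negative, while both electron couplings of the $Z'$ are positive. For large enough $g_b$ these signs hold for the exact couplings. Both inequalities (3) are then exact equalities, which completes (C).

## 3. DISCUSSION OF THE NUMERICAL RESULTS

We first compare with the model of Ref. [2]. Its operator puts an off-diagonal entry $\varepsilon$ in the $W^3$–$B'$ kinetic matrix, and leaves $g_W=g_2$. The matrix $\mathcal S$ that expresses the gauge fields in terms of mass eigenstates then has $(\mathcal{SS}^T)_{33}=1/(1-\varepsilon^2)$. Since $\nu_L$ and $e_L$ share their abelian charges,
$$\sum_V\left(g_V^{\nu_L}-g_V^{e_L}\right)^2=\frac{g_W^2}{1-\varepsilon^2}.$$
In a blind theory the left side is $e^2+g^2c^2=g_W^2$. That model can therefore be blind only if $\varepsilon=0$, whatever the $Z'$ mass, charges and mixing.

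The signal of our model is simplest for right-handed electrons, where there is no neutrino exchange. At centre-of-mass energy $E$, the photon and $Z$ combine into $1/E^2-(1+\delta)/(E^2-M_Z^2)$. Hence
$$\frac{d\sigma_R}{d\sigma_R^{SM}}=\left(1+\delta\,\frac{E^2}{M_Z^2}\right)^2,\tag{18}$$
up to heavy fermion exchange, which corrects the anomalous amplitude at relative order $E^2/M_F^2$.

For $\delta=0.01$, (18) is an excess of 10% at 200 GeV, 17% at 260 GeV and 69% at 500 GeV. This polarization is a small part of the total rate; the left-handed amplitude is also changed, through (1). With $s^2=0.23$, (15) puts the doubly charged lepton at $2.6\,y$ TeV. No new state need be close to the collider energy.

The bound (3) involves measurable quantities. Without doubly charged bosons, $-\frac12C_{L,R}\,(\bar e\gamma^\mu P_{L,R}e)^2$ are the complete tree-level $LL$ and $RR$ contact terms of Bhabha scattering. If $M_W=cM_Z$ and the electron couplings are standard, we put $g_{hWW}=\kappa gM_W$ and find
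$$\delta^2z_f^2\le\frac{v^2C_f}{4}\;\frac{1-\kappa^2+(1-4s^2)\,\delta(2+\delta)}{3-4M_W^2/M^2},\tag{19}$$
with $f=e_R$ for $\delta>0$ and $f=e_L$ for $\delta<0$. The Bhabha and Higgs deviations enter as a product, so improving either measurement tightens the bound.

As an illustration, take $M\gg M_W$ and $C_f\le4\pi/\Lambda^2$. For $\Lambda=10$ TeV and $1-\kappa^2\le0.05$, (19) gives $|\delta|<0.026$. For $\Lambda=50$ TeV and $1-\kappa^2\le0.005$, it gives $|\delta|<0.0016$. These are evaluations of a tree-level formula, not fits to data.

The construction has limitations.

- It is tuned, as are those of Refs. [4,5]; we know of no symmetry that enforces (5) and (6). Equation (14) shows that any blind theory with $\delta\ne0$ needs partners for every light multiplet, in amounts fixed by $z_f$.
- The loop statement concerns a finite list of quantities and is formal. The inverse Jacobian grows like $1/|\delta|$, and we make no claim about numerical convergence. Off the pole, loops will distinguish the model from the SM.
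- Higgs and top couplings are modified, and the partners can be produced directly. We have not studied these constraints. Diboson data themselves exclude much of the range $|\delta|<1/6$.

## 4. CONCLUSIONS

The escape proposed in Ref. [2] needed a nearby $Z'$ and a large non-renormalizable operator, and it only reduced the effects on fermion scattering. We have dispensed with both and removed the tree-level effects altogether. In particular, the four-fermion operators left over in Ref. [4] can be avoided.

Within renormalizable theories at tree level, this leaves two cases:

- Without doubly charged particles, the conclusion of Ref. [1] holds in the modified form (3), for every gauge group and with no operator expansion. The $ZWW$ coupling is bounded by electron and Higgs measurements, and the bound can be attained.
- With them, no measurement of light-fermion scattering can replace $W$ pair production. An anomalous $ZWW$ coupling in a blind theory then predicts fermions of charges $-2$, $5/3$ and $-4/3$, with masses limited by (15).

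## REFERENCES

1. A. De Rújula, M.B. Gavela, P. Hernández and E. Massó, *Nucl. Phys.* **B384** (1992) 3.
2. J.-M. Frère, J.M. Moreno, M. Tytgat and J. Orloff, hep-ph/9207258.
3. G. Cacciapaglia, C. Csáki, C. Grojean and J. Terning, hep-ph/0409126; R.S. Chivukula, E.H. Simmons, H.-J. He, M. Kurachi and M. Tanabashi, hep-ph/0508147.
4. C. Grojean, W. Skiba and J. Terning, hep-ph/0602154.
5. A. Falkowski, M. González-Alonso, A. Greljo, D. Marzocca and M. Son, arXiv:1609.06312, Sec. 4.
6. L. Allwicher, M. McCullough and S. Renner, arXiv:2408.03992; J. Gargalionis, J. Quevillon, P.N.H. Vuong and T. You, arXiv:2412.01759.
7. M. Chala, J.C. Criado and M. Spannowsky, arXiv:2504.16558.
8. A. Greljo, V. Maura, B.A. Stefanek and A. Valenti, arXiv:2612.04481.
9. F. del Aguila, M. Pérez-Victoria and J. Santiago, *JHEP* **09** (2000) 011; J. de Blas, J.C. Criado, M. Pérez-Victoria and J. Santiago, *JHEP* **03** (2018) 109.
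10. C.H. Llewellyn Smith, *Phys. Lett.* **B46** (1973) 233; J.M. Cornwall, D.N. Levin and G. Tiktopoulos, *Phys. Rev.* **D10** (1974) 1145.
11. J.F. Gunion, H.E. Haber and J. Wudka, *Phys. Rev.* **D43** (1991) 904. For the role of doubly charged scalars in the $hWW$ coupling, see also A. Falkowski, S. Rychkov and A. Urbano, *JHEP* **04** (2012) 073.
12. T. Abe, R. Nagai, S. Okawa and M. Tanabashi, arXiv:1507.01185; T. Abe and R. Nagai, arXiv:1607.03706.
13. R.S. Chivukula et al., hep-ph/0607124; T. Abe, N. Chen and H.-J. He, *JHEP* **01** (2013) 082.

**Table 1.** New fields of the blind theory, written as $(SU(2)\text{ dimension})_Y$. The fermions are Dirac, have the colour of their light partner, and come in one copy per generation.

| SM field | Partners for $\delta>0$ | Partners for $\delta<0$ |
|---|---|---|
| $(\nu,e)_L$ | $\mathbf 1_0,\ \mathbf 1_{-1},\ \mathbf 3_0,\ \mathbf 3_{-1}$ | the same |
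| $(u,d)_L$ | $\mathbf 1_{2/3},\ \mathbf 1_{-1/3},\ \mathbf 3_{2/3},\ \mathbf 3_{-1/3}$ | the same |
| $e_R$ | $\mathbf 2_{-3/2}$ | $\mathbf 2_{-1/2}$ |
| $u_R$ | $\mathbf 2_{7/6}$ | $\mathbf 2_{1/6}$ |
| $d_R$ | $\mathbf 2_{-5/6}$ | $\mathbf 2_{1/6}$ |
| $\phi$ | complex scalar $\mathbf 3_1$ | real scalar $\mathbf 3_0$ |
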